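\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{bm}
\usepackage{hyperref}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\dom}{dom}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}(H)}
\newcommand{\Pol}{\mathbb{C}\langle \bm{s}\rangle}
\newcommand{\Linf}{L^{\infty}(\bm{s})}
\newcommand{\Aff}{\widetilde{L^{\infty}(\bm{s})}}
\newcommand{\Cdiv}{C_{\mathrm{div}}(\bm{s})}
\newcommand{\Crat}{C_{\mathrm{rat}}(\bm{s})}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lm}[dfn]{Lemma}
\newtheorem{pr}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{thm}[dfn]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[dfn]{Remark}
\numberwithin{equation}{section}

\title[Rationality in free semicircular operators]{A short proof of the rationality criterion for free semicircular operators}
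\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A theorem of A. Miyagawa says that an operator in the von Neumann algebra of a free semicircular system is rational exactly when it commutes with the right annihilation operators up to finite rank. We give a short, self-contained proof. Such an operator is read off from the inverse of a linear matrix in the semicircular elements, and on the full Fock space this matrix splits into two factors, each inverted by a Neumann series. Neither the theory of noncommutative rational series nor the Haagerup inequality is needed. We also recover the criterion for affiliated operators and the boundedness of square-integrable rational functions.
\end{abstract}
\maketitle

\section{Introduction}

By a classical theorem of Kronecker \cite{Kro1881}, a power series is rational precisely when the Hankel matrix of its coefficients has finite rank. A. Connes \cite[Section IV.5]{Connes94} proposed a version for the reduced $C^*$-algebra of a free group, with a commutator in place of the Hankel matrix. G. Duchamp and C. Reutenauer \cite{DR97} established it by means of noncommutative rational series, and P. A. Linnell \cite{Lin00} carried it over to affiliated operators.

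This paper concerns the counterpart in free probability, which is due to A. Miyagawa \cite[Theorem 3.1]{Miy21}. Let $\bm{s}=(s_1,\ldots,s_d)$ be the free semicircular system on the full Fock space, $\Linf$ its von Neumann algebra, and $r_1^*,\ldots,r_d^*$ the right annihilation operators. Write $\Cdiv$ and $\Crat$ for the division closure and the rational closure in $\Linf$ of the polynomial algebra $\Pol$ (Definition \ref{closures}). We give a new proof of his theorem.

\begin{thm}[Theorem \ref{main}]
An operator $a\in\Linf$ lies in $\Cdiv$ if and only if $[r_i^*,a]$ has finite rank for $i=1,\ldots,d$. Furthermore, $\Cdiv=\Crat$, and this algebra is contained in the norm closure of $\Pol$.
\end{thm}

The difficulty is to pass from finite rank to rationality while inverting only operators with bounded inverses. In \cite{Miy21}, the operator $a$ is expanded in products of Chebyshev polynomials, and its coefficients are shown to form a rational series. Their exponential decay comes from the theorem on Hadamard products and Kronecker's theorem. A $2d\times 2d$ matrix model then makes the Chebyshev products multiplicative. Minimal linear representations and Bo\.{z}ejko's Haagerup inequality give norm convergence in that model, and a lemma from \cite{DR97} places the sum in $\Cdiv$.

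We replace these steps by one identity. The vector $a\Omega$ and the ranges of the commutators lie in a finite-dimensional space invariant under the $r_i^*$. If $A_i$ is the restriction of $r_i^*$ to this space and $l_i$ is the left creation operator, then
\[
1+\sum_i A_i^2\otimes 1-\sum_i A_i\otimes s_i
=\Big(1-\sum_i A_i\otimes l_i^*\Big)\Big(1-\sum_i A_i\otimes l_i\Big).
\]
Both factors are invertible, because the tails of a square-summable sequence tend to zero, and $a$ is a linear combination of entries of the inverse. The only outside facts used are the Neumann series and the fact that a unital $C^*$-algebra of operators contains the inverses of its invertible elements.

As in \cite[Theorem 4.5]{Miy21}, the bounded case implies a statement about the algebra $\Aff$ of affiliated operators and the division closure $D(\bm{s})$ of $\Pol$ in it.

\begin{thm}[Theorem \ref{affiliated}]
An affiliated operator $u=f^{-1}a=bg^{-1}$, with $a,b,f,g\in\Linf$, lies in $D(\bm{s})$ if and only if every $fr_i^*b-ar_i^*g$ has finite rank. Each element of $D(\bm{s})$ has such an expression with $a,b,f,g\in\Cdiv$, and $D(\bm{s})\cap\Linf=\Cdiv$.
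\end{thm}

Two recent papers are close to ours. In \cite{Miy26}, Miyagawa shows that the square-integrable elements of $D(\bm{s})$ are bounded. He proves the decay of coefficients directly and again applies the Haagerup inequality; our method gives this result in a few lines (Corollary \ref{L2}). S. Yin \cite{Yin26}, building on the free field theorem of T. Mai, R. Speicher and S. Yin \cite{MSY23}, extends the finite rank criterion for affiliated operators to all tuples of normal operators with a dual system. His criterion yields membership in $D(\bm{s})$, where unbounded inverses are allowed, and so it does not by itself give Theorem \ref{main}. In fact he shows that the analogue of $D(\bm{s})\cap\Linf=\Cdiv$ can fail for a self-adjoint tuple with a bounded dual system.

Several of our ingredients have precedents. Obtaining matrices from a finite-dimensional shift-invariant space is the standard construction of Sch\"utzenberger and Fliess (see \cite[Chapter 1]{BR10}). The estimate \eqref{tail} is a form of the observation of M. T. Jury, R. T. W. Martin and E. Shamovich \cite[Theorem A]{JMS21} that a minimal realization of a rational element of the Fock space has joint spectral radius less than one. Computing resolvents through creation operators is a device of U. Haagerup \cite{Haa97} and, with matrix coefficients, of F. Lehner \cite{Leh99}. With formal variables in place of the $A_i$, the inverse of our linear matrix is M. Anshelevich's generating function \cite{Ans04} for the free Appell polynomials of $\bm{s}$. Our contribution is to combine these ideas into a direct proof of the theorem.

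Section \ref{prelim} fixes notation and proves two elementary lemmas. Section \ref{mainsec} contains the proof of the main theorem. The consequences for affiliated operators, which that proof does not use, are in Section \ref{affsec}.

\section{Preliminaries}\label{prelim}

\subsection{Full Fock space}
Fix $d\ge 1$ and put $[d]=\{1,\ldots,d\}$ and $H=\C^d$. Let $[d]^*$ be the set of words in the alphabet $[d]$, and let $|w|$ be the length of $w$. The full Fock space $\F=\bigoplus_{m\ge0}H^{\otimes m}$ has an orthonormal basis $\{e_w\}_{w\in[d]^*}$, in which the empty word gives the vacuum vector $\Omega$. Inner products are linear in the first variable, and $P_\Omega$ is the projection onto $\C\Omega$.

The left and right creation operators are given by $l_ie_w=e_{iw}$ and $r_ie_w=e_{wi}$. They satisfy
\begin{equation}\label{isometries}
l_i^*l_j=r_i^*r_j=\delta_{ij}1,\qquad l_i^*\Omega=r_i^*\Omega=0 .
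\end{equation}
Put $s_i=l_i+l_i^*$. The unital algebra $\Pol$ generated by the $s_i$ is a $*$-algebra. Its norm closure is written $\overline{\Pol}$, and its strong closure is $\Linf$.

The following facts are well known (see \cite[Example 5.13]{Voi98} and \cite[Section 2.6]{VDN92}).

\begin{lm}\label{fock}
Let $i,j\in[d]$ and $a\in\Linf$.
\begin{enumerate}
\item $[r_i^*,s_j]=\delta_{ij}P_\Omega$.
\item $r_i+r_i^*$ commutes with $a$.
\item If $a\Omega=0$, then $a=0$.
\end{enumerate}
\end{lm}

\begin{proof}
Since $r_i$ and $l_j$ commute, so do their adjoints. Hence $[r_i^*,s_j]=[r_i^*,l_j]$. This operator sends $\Omega$ to $\delta_{ij}\Omega$ and kills $e_w$ for $|w|\ge1$, which proves (1). The adjoint of (1) reads $[r_i,s_j]=-\delta_{ij}P_\Omega$. So $r_i+r_i^*$ commutes with every $s_j$, and (2) follows. By (2), $\ker a$ is invariant under each $r_i+r_i^*$. If it contains $\Omega$, then it contains every $e_w$ by induction on the length, since $e_{wi}=(r_i+r_i^*)e_w-r_i^*e_w$.
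\end{proof}

\subsection{Division closure and rational closure}

\begin{dfn}\label{closures}
A unital subalgebra $\mathcal{D}$ of a unital algebra $\mathcal{A}$ is \emph{inverse closed} in $\mathcal{A}$ if $x^{-1}\in\mathcal{D}$ whenever $x\in\mathcal{D}$ is invertible in $\mathcal{A}$. The \emph{division closure} of a subalgebra $\mathcal{B}\subset\mathcal{A}$ is the smallest inverse closed subalgebra containing $\mathcal{B}$. Its \emph{rational closure} is the smallest unital subalgebra $\mathcal{D}\supset\mathcal{B}$ such that $M_n(\mathcal{D})$ is inverse closed in $M_n(\mathcal{A})$ for all $n$.
\end{dfn}

We write $\Cdiv$ and $\Crat$ for these closures of $\Pol$ in $\Linf$. Their equality needs no free probability. It follows from Gaussian elimination for positive matrices, a standard argument (compare \cite{Sch92} for the passage of inverse closedness to matrices).

\begin{lm}\label{elimination}
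If $X\in M_n(\Cdiv)$ has a bounded inverse on $\F^n$, then $X^{-1}\in M_n(\Cdiv)$. Moreover, $\Cdiv=\Crat\subset\overline{\Pol}$.
\end{lm}

\begin{proof}
Put $\mathcal{D}=\Cdiv$. The unital $C^*$-algebras $\overline{\Pol}$ and $\Linf$ are inverse closed in $B(\F)$. The former fact gives $\mathcal{D}\subset\overline{\Pol}$, and the latter gives the case $n=1$. The algebra $\mathcal{D}\cap\mathcal{D}^*$ is inverse closed and contains $\Pol$, so $\mathcal{D}=\mathcal{D}^*$.

We proceed by induction on $n$. As $X^{-1}=(X^*X)^{-1}X^*$, we may assume that $X\ge\varepsilon1$ for some $\varepsilon>0$. Its upper left entry $x$ then satisfies $x\ge\varepsilon1$, so $x^{-1}\in\mathcal{D}$. In block form, write
\[
X=\begin{pmatrix}x&y^*\\ y&Z\end{pmatrix},\quad
E=\begin{pmatrix}1&-x^{-1}y^*\\0&1\end{pmatrix},\quad\text{so that}\quad
E^*XE=\begin{pmatrix}x&0\\0&Z-yx^{-1}y^*\end{pmatrix}.
\]
Since $E$ and $X$ are invertible, so is $Z-yx^{-1}y^*$, and its inverse lies in $M_{n-1}(\mathcal{D})$ by induction. Hence $X^{-1}=E(E^*XE)^{-1}E^*\in M_n(\mathcal{D})$.

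This shows $\Crat\subset\mathcal{D}$. The reverse inclusion holds because $\Crat$ is inverse closed.
\end{proof}

\section{Main results}\label{mainsec}

Here is the statement to be proved.

\begin{thm}[Miyagawa]\label{main}
An operator $a\in\Linf$ lies in $\Cdiv$ if and only if $[r_i^*,a]$ has finite rank for every $i\in[d]$. Furthermore,
\[
\Cdiv=\Crat\subset\overline{\Pol}.
\]
\end{thm}

Call a linear subspace $V\subset\F$ \emph{coinvariant} if $r_i^*V\subset V$ for all $i\in[d]$. We first attach such a subspace to $a$, and then show that finite-dimensional ones consist of rational vectors.

\begin{lm}\label{hankel}
For every $a\in\Linf$, the following subspace is coinvariant:
\[
V_a=\C a\Omega+\sum_{i\in[d]}\Ima\,[r_i^*,a].
\]
\end{lm}

\begin{proof}
We have $r_j^*a\Omega=[r_j^*,a]\Omega\in V_a$. Since $r_j^*r_i$ is a scalar, and $[r_i,a]=-[r_i^*,a]$ by Lemma \ref{fock}(2),
\[
0=[r_j^*r_i,a]=[r_j^*,a]\,r_i-r_j^*\,[r_i^*,a].
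\]
Thus $r_j^*$ maps the range of $[r_i^*,a]$ into the range of $[r_j^*,a]$.
\end{proof}

\begin{pr}\label{key}
Every finite-dimensional coinvariant subspace $V\subset\F$ is contained in $\Cdiv\Omega$.
\end{pr}

\begin{proof}
Replacing $V$ by $V+\C\Omega$, we may choose an orthonormal basis $\xi_1,\ldots,\xi_n$ of $V$ with $\xi_1=\Omega$. We use it to view operators on $V\otimes\F\cong\F^n$ as $n\times n$ matrices over $B(\F)$. Let $A_i\in B(V)$ be the restriction of $r_i^*$. For $w=i_1\cdots i_m$ put $A_w=A_{i_1}\cdots A_{i_m}$, the empty product being $1$. Then
\begin{equation}\label{coefficients}
\langle A_w\xi,e_v\rangle=\langle\xi,e_{vw}\rangle\qquad(\xi\in V,\ v,w\in[d]^*).
\end{equation}
Define
\[
S=\sum_{i\in[d]}A_i\otimes l_i^*,\qquad T=\sum_{i\in[d]}A_i\otimes l_i,\qquad L=(1-S)(1-T).
\]
By \eqref{isometries} we have $ST=\sum_iA_i^2\otimes1$, and therefore
\[
L=1+\sum_{i\in[d]}A_i^2\otimes1-\sum_{i\in[d]}A_i\otimes s_i\ \in\ M_n(\Pol).
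\]

We claim that $L$ is invertible. Using \eqref{isometries} again,
\[
(T^m)^*T^m=\sum_{|w|=m}(A_w)^*A_w\otimes1,\qquad
S^m(S^m)^*=\sum_{|w|=m}A_w(A_w)^*\otimes1 .
\]
The two positive operators on $V$ that appear here have the same trace, and this trace bounds their norms. Computing it with \eqref{coefficients}, we get
\begin{equation}\label{tail}
\max\{\|S^m\|^2,\|T^m\|^2\}\le\sum_{k=1}^n\sum_{|w|=m}\|A_w\xi_k\|^2
=\sum_{k=1}^n\sum_{|v|\ge m}|\langle\xi_k,e_v\rangle|^2 .
\end{equation}
The right side is the tail of a convergent series, so it is less than $1$ for large $m$. Hence the Neumann series of $S$ and $T$ converge in norm, and $1-S$, $1-T$ and $L$ are invertible. By Lemma \ref{elimination}, all entries of $L^{-1}$ lie in $\Cdiv$.

Finally, $S(\xi_k\otimes\Omega)=0$, so $(1-S)^{-1}$ fixes $\xi_k\otimes\Omega$ and
\[
L^{-1}(\xi_k\otimes\Omega)=(1-T)^{-1}(\xi_k\otimes\Omega)=\sum_{w\in[d]^*}A_w\xi_k\otimes e_w .
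\]
Let $b_k\in\Cdiv$ be the $(1,k)$ entry of $L^{-1}$. Taking the component along $\xi_1=\Omega$ in the first tensor factor and using \eqref{coefficients}, we obtain
\[
b_k\Omega=\sum_{w\in[d]^*}\langle A_w\xi_k,\Omega\rangle e_w=\sum_{w\in[d]^*}\langle\xi_k,e_w\rangle e_w=\xi_k .
\]
So $\Cdiv\Omega$ contains a basis of $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that every $[r_i^*,a]$ has finite rank. Then $V_a$ is finite-dimensional, so Lemma \ref{hankel} and Proposition \ref{key} give $b\in\Cdiv$ with $a\Omega=b\Omega$. By Lemma \ref{fock}(3), $a=b$.

Conversely, consider the set of $a\in\Linf$ for which every $[r_i^*,a]$ has finite rank. It is a linear space containing $1$ and, by Lemma \ref{fock}(1), each $s_j$. The identities
\[
[r_i^*,ab]=[r_i^*,a]b+a[r_i^*,b],\qquad [r_i^*,a^{-1}]=-a^{-1}[r_i^*,a]a^{-1}
\]
show that it is an inverse closed subalgebra, so it contains $\Cdiv$. The last assertion of the theorem was proved in Lemma \ref{elimination}.
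\end{proof}

\begin{rem}
Take $d=1$ and $|z|<1$. The vector $\xi=\sum_{m\ge0}z^ml_1^m\Omega$ satisfies $r_1^*\xi=z\xi$. On $\C\xi\otimes\F$ the factorization of $L$ reads $1-zs_1+z^2=(1-zl_1^*)(1-zl_1)$, and it gives $\xi=(1-zs_1+z^2)^{-1}\Omega$. This is the generating function of the Chebyshev polynomials of the second kind. Proposition \ref{key} is the same computation with the matrices $A_1,\ldots,A_d$ in place of $z$.
\end{rem}

\section{Consequences for affiliated operators}\label{affsec}

The vacuum state is a faithful normal trace on $\Linf$ \cite[Theorem 2.6.2]{VDN92}. The closed densely defined operators affiliated with $\Linf$ therefore form a $*$-algebra $\Aff$ under the closures of sums and products \cite[Theorem XV]{MvN36}. Recall that $D(\bm{s})$ is the division closure of $\Pol$ in $\Aff$.

Call $f\in\Linf$ \emph{regular} if it is invertible in $\Aff$. Such an $f$ is injective and has dense range. For $u\in\Aff$, functional calculus shows that
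\begin{equation}\label{fractions}
f=(1+uu^*)^{-1},\qquad a=fu,\qquad g=(1+u^*u)^{-1},\qquad b=ug
\end{equation}
lie in $\Linf$, with $f,g$ regular. Any $u,v\in\Aff$ have common denominators: if $g,g'$ are regular and $ug$ and $(vg)g'$ are bounded, then $ugg'$ and $vgg'$ are bounded, and likewise on the left.

For completeness we deduce the next theorem from Theorem \ref{main}. The deduction is not new: it is a condensed form of Linnell's argument \cite{Lin00}, as adapted in \cite[Section 4]{Miy21}.

\begin{thm}[Miyagawa]\label{affiliated}
Let $u=f^{-1}a=bg^{-1}$, where $a,b,f,g\in\Linf$ and $f,g$ are regular. Then $u\in D(\bm{s})$ if and only if $fr_i^*b-ar_i^*g$ has finite rank for every $i\in[d]$. Each element of $D(\bm{s})$ has such an expression with $a,b,f,g\in\Cdiv$, and $D(\bm{s})\cap\Linf=\Cdiv$.
\end{thm}

\begin{proof}
For $u\in\Aff$ and any $f,g\in\Linf$, regular or not, such that $fu$ and $ug$ are bounded, put
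\[
\Gamma_i(f,u,g)=fr_i^*(ug)-(fu)r_i^*g .
\]
Let $R$ be the set of $u$ for which all these operators have finite rank.

It suffices to test one regular pair $(f,g)$. Indeed, given another pair $(f',g')$, choose regular $p,q$ such that $x=pf'f^{-1}$ and $y=g^{-1}g'q$ are bounded. Then
\[
p\,\Gamma_i(f',u,g')\,q=x\,\Gamma_i(f,u,g)\,y .
\]
Since $p$ is injective and $q$ has dense range, $\Gamma_i(f',u,g')$ has finite rank if $\Gamma_i(f,u,g)$ does. In particular, the pair $(1,1)$ and Theorem \ref{main} give $R\cap\Linf=\Cdiv$.

Let $u,v\in R$, and choose regular $f,g$ that are common left and right denominators of $u$, $v$ and $uv$. Then $\Gamma_i(f,\cdot\,,g)$ is linear on the span of $u$ and $v$, and
\begin{align*}
\Gamma_i(f,uv,g)&=\Gamma_i(f,u,vg)+\Gamma_i(fu,v,g),\\
\Gamma_i(fu,u^{-1},ug)&=-\Gamma_i(f,u,g)\qquad\text{if $u$ is invertible},\\
\Gamma_i(g^*,u^*,f^*)&=\Gamma_i(f,u,g)^* .
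\end{align*}
The last identity holds because $\Gamma_i(f,u,g)=(fu)r_ig-fr_i(ug)$ by Lemma \ref{fock}(2). The pairs on the left sides are regular, so $R$ is an inverse closed $*$-subalgebra of $\Aff$. It contains $\Pol$, and hence $D(\bm{s})$.

If $u\in R$, the four operators in \eqref{fractions} therefore lie in $R\cap\Linf=\Cdiv$. We have $\Cdiv\subset D(\bm{s})$, because $D(\bm{s})\cap\Linf$ is inverse closed in $\Linf$. So $u=f^{-1}a\in D(\bm{s})$. Thus $R=D(\bm{s})$, and all three assertions follow.
\end{proof}

Proposition \ref{key} does not assume that the vectors in $V$ come from bounded operators. This gives a short proof of \cite[Theorem 1.1]{Miy26}.

\begin{cor}\label{L2}
If $u\in D(\bm{s})$ is square-integrable, that is, $\Omega\in\dom(u)$, then $u\in\Cdiv$. In particular, $u$ is bounded.
\end{cor}

\begin{proof}
By Theorem \ref{affiliated}, $u=f^{-1}a$ with $a,f\in\Cdiv$. The space $W=V_a+V_f$ is finite-dimensional by Theorem \ref{main} and coinvariant by Lemma \ref{hankel}. Let $V=\{\xi\in\F: f\xi\in W\}$. It is finite-dimensional because $f$ is injective, and it contains $u\Omega$ because $f(u\Omega)=a\Omega$. It is coinvariant, since
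\[
fr_i^*\xi=r_i^*f\xi-[r_i^*,f]\xi\in W\qquad(\xi\in V).
\]
By Proposition \ref{key}, $u\Omega=c\Omega$ for some $c\in\Cdiv$. Then $fc\Omega=a\Omega$, so $fc=a$ by Lemma \ref{fock}(3), and $u=c$.
\end{proof}

\end{document}
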